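# Caustics in Imperfect Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear evolution of *imperfect* Dark Matter (DM), that is, mimetic dust with the higher derivative (HD) term $\frac12\gamma(\Box\varphi)^2$. It has been suggested that this term impedes collapse and may remove the caustics of dust. Using the full Einstein equations with plane, spherical or hyperbolic symmetry, we prove that: i) for all sufficiently small $\gamma>0$ a shell crossing of dust persists as a curvature singularity, ii) the time of this singularity tends to the crossing time of dust, iii) a small plane adiabatic perturbation of the matter dominated universe becomes singular once $\gamma$ is below a fixed multiple of its amplitude.

We then drop all symmetry assumptions and allow a function $\gamma(\varphi)$ which need not be small. Near any event of any analytic solution we construct solutions in which a sound wave steepens into a *cusp* of infinite curvature. Vorticity does not prevent this. The metric stays continuous at these cusps, and the field equations hold through them as distributions, with a single-valued $\varphi$.

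## 1 Introduction

On large scales Dark Matter (DM) behaves as dust, and collapsing dust forms caustics [1]. For particles a caustic only marks the onset of a multi-stream flow. For DM made of a classical field it is a singularity of the field itself. *Mimetic* DM [2,3] faces this problem directly, since it is irrotational dust with a velocity potential $\varphi$.

The higher derivative (HD) term $\frac12\gamma(\Box\varphi)^2$ gives this dust a sound speed [4]. Mirzagholi and Vikman [5] showed that the resulting fluid is imperfect, with energy flow and vorticity, and that a brief variation of $\gamma(\varphi)$ can produce the whole DM abundance. They expected its collapse to be much less efficient than that of irrotational DM. They left open whether it forms caustics or other singularities, and whether a solution could be continued through them without new physics.

Later it was shown that the DM produced in this way is adiabatic [6]. The model is the infrared limit of projectable Hořava gravity, and its sound waves are ghosts [7,8]. The limit $\gamma\to0$ is regular in the gradient expansion [9], and the flow past the Sun is strongly focused [10].

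On caustics the arguments point in both directions. Ref. [11] inferred them from the geodesic character of the flow. Mukohyama [12] objected that backreaction must be included. He excluded plane caustics for $\gamma\neq0$ within an ansatz whose transverse scale factor is constant. Capela and Ramazanov [13] sketched a Newtonian mechanism by which the HD term could prevent caustics. Other proposals change the field content [14] or the mimetic constraint [15]. We know of no proof deciding the outcome of inhomogeneous collapse in the model of [5]. Here we give one, with the backreaction treated exactly.

Several of our tools come from the theory of variational wave equations. Their waves steepen according to the Hunter–Saxton equation [16], an effect which is absent in vacuum general relativity [17]. For the scalar equation in one dimension, blow-up was proved in [18], continuation past it in [19], and the generic cusps were described in [20]. The construction of singular solutions by unfolding the characteristics is due to Alinhac [21].

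Section 2 collects the field equations. In section 3 we derive a criterion for blow-up in symmetric collapse and apply it to shell crossings and to cosmological perturbations. In section 4 we construct singularities without symmetry and continue the solution through them. Section 5 lists what remains open.

## 2 Main setup

We couple the action

$$S=\int d^4x\sqrt{-g}\left[\lambda\left(g^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu}-1\right)+\tfrac12\gamma(\varphi)(\Box\varphi)^2\right]\tag{2.1}$$

to Einstein gravity with a cosmological constant $\Lambda$ and no other matter. The signature is $(+,-,-,-)$ and $8\pi G_N=1$. We take $0<\gamma<2/3$ and write

$$c^2=\frac{\gamma}{2-3\gamma}$$

for the square of the cosmological sound speed [4].

Let $u_\mu=\varphi_{,\mu}$, $\perp_{\mu\nu}=g_{\mu\nu}-u_\mu u_\nu$ and $\theta=\Box\varphi$, and let a dot denote the derivative along $u^\mu$. The energy-momentum tensor is [5]

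$$T_{\mu\nu}=\varepsilon u_\mu u_\nu-p\perp_{\mu\nu}+q_\mu u_\nu+q_\nu u_\mu ,$$

$$\varepsilon=2\lambda-(\gamma\theta)^{\cdot}+\tfrac12\gamma\theta^2,\qquad p=-(\gamma\theta)^{\cdot}-\tfrac12\gamma\theta^2,\qquad q_\mu=-\gamma\perp_\mu^\nu\theta_{,\nu}.$$

The equation for $\varphi$ is the balance of the shift-charge,

$$\nabla_\mu J^\mu=\tfrac12\dot\gamma\theta^2,\qquad J_\mu=\left(\varepsilon-\tfrac12\gamma\theta^2\right)u_\mu+q_\mu.\tag{2.2}$$

The eigenvalues of $T^\mu_\nu$ are $-p,-p,\mathcal E_1,\mathcal E_2$, where

$$(\mathcal E_1+p)(\mathcal E_2+p)=q^2\equiv-q_\mu q^\mu.\tag{2.3}$$

If $q$ is unbounded, so is an eigenvalue, and hence so is the trace of one of the first four powers of the Ricci tensor. Thus *an unbounded energy flow implies a scalar curvature singularity*.

Because $u_\mu u^\mu=1$, we can use synchronous coordinates with $t=\varphi$:

$$ds^2=dt^2-h_{ij}dx^idx^j,\qquad K_{ij}=\tfrac12\partial_t h_{ij},\qquad\theta=h^{ij}K_{ij}.$$

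The $00$ Einstein equation,

$$\varepsilon+\Lambda=\tfrac12\left({}^{(3)}\!R+\theta^2-K_{ij}K^{ij}\right),\tag{2.4}$$

only determines $\lambda$. The $ij$ equations are the Euler–Lagrange equations of

$$\mathcal L=\tfrac12\sqrt h\left(K_{ij}K^{ij}-(1-\gamma)\theta^2+{}^{(3)}\!R-2\Lambda\right),\tag{2.5}$$

and the $0i$ equations are the constraints

$$\mathcal C_i\equiv\nabla^j\pi_{ij}-\nabla_i\pi^j_j=0,\qquad\pi_{ij}=K_{ij}-\tfrac12\gamma\theta h_{ij}.\tag{2.6}$$

When the $00$ and $ij$ equations hold, the spatial Bianchi identities give $\partial_t(\sqrt h\,\mathcal C_i)=0$. If also $\mathcal C_i=0$, the remaining identity gives (2.2).

Written in terms of $\pi_{ij}$, the constraints do not contain $\gamma$. Therefore any initial data $(h_{ij},\pi_{ij})$ for irrotational dust are also initial data for imperfect DM. This is what we mean by *the same data*.

## 3 Collapse

In this section $\gamma$ is constant, as it is after the charge has been created. We consider solutions of the form

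$$ds^2=dt^2-A^2(t,x)\,dx^2-B^2(t,x)\,d\Sigma_k^2,\tag{3.1}$$

where $d\Sigma_k^2$ has constant curvature $k=0,\pm1$. The ansatz of [12] is the case $k=0$, $B=1$. Define

$$a=\dot A/A,\qquad b=\dot B/B,\qquad D=A^{-1}\partial_x,\qquad w=DB/B,\qquad\kappa=k/B^2 .$$

The $ij$ and $0i$ equations are

$$2\dot b+3b^2+\kappa-w^2=\dot a+\dot b+a^2+ab+b^2-Dw-w^2=\Lambda-p,$$

$$Db-w(a-b)=\tfrac12\gamma D\theta .$$

We pass to the variables $\beta=b-\frac12\gamma\theta$ and $s=a+b-\gamma\theta$, which are built from $\pi^i_j$. Then

$$a=(1+c^2)s-(1-c^2)\beta,\qquad b=c^2s+(1+c^2)\beta,\qquad\theta=(1+3c^2)(s+\beta).\tag{3.2}$$

The constraint becomes $D\beta=w(s-2\beta)$. Using also the identity $\dot w=Db-aw$, we obtain

$$2\dot\beta=w^2+\Lambda-\kappa-3\beta^2+c^2(s+\beta)(s-5\beta),\tag{3.3}$$

$$\dot s=Dw+w^2+\Lambda-(1+2c^2)s^2+(1-c^2)\beta(s-\beta),\tag{3.4}$$

$$\dot w=c^2Ds-(1+3c^2)\beta w.\tag{3.5}$$

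We will need two exact consequences. First, for $r_\pm=s\mp w/c$ and the derivatives $L_\pm=\partial_t\pm cD$ along the sound rays,

$$L_\pm r_\pm=\Lambda-(1+c^2)(s-\beta)^2-(1+3c^2)\beta r_\pm+c^2\left(2\beta^2-r_+r_-\right).\tag{3.6}$$

The negative square plays the role of the focusing term in the Raychaudhuri equation. Second,

$$\partial_t(As)=\partial_xw+A\left[w^2+\Lambda-(1-c^2)\beta^2-c^2s^2\right].\tag{3.7}$$

### 3.1 Dust limit

For dust $Bw$ is independent of time. For general $c$ let $W(x)$ be its initial value, and put $w=W/B+c\,\omega$. Equations (3.4) and (3.5) become

$$\begin{aligned}\dot s&=cD\omega+(DW-wW)/B+w^2+\Lambda-(1+2c^2)s^2+(1-c^2)\beta(s-\beta),\\ \dot\omega&=cDs+cw(s-2\beta)-b\,\omega ,\end{aligned}\tag{3.8}$$

with $\omega=0$ initially. Together with (3.3), $\dot A=aA$ and $\dot B=bB$, this is a symmetric hyperbolic system for $(A,B,\beta,s,\omega)$. Its speeds are $0$ and $\pm c/A$. It is smooth in $c$ at $c=0$, where it describes dust.

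In this system the quantities $C_1=D\beta-w(s-2\beta)$ and $C_2=DB/B-w$ obey

$$\dot C_1=-(1+3c^2)(s+2\beta)C_1+(\kappa-wW/B)C_2,\qquad\dot C_2=(1+c^2)C_1-aC_2 .$$

Hence the constraints are preserved.

We use the standard properties of such systems [22]. Smooth data have a unique smooth solution in their domain of determinacy. It continues as long as the unknowns and their first derivatives stay bounded, with $A$ and $B$ bounded away from zero. Existence on a compact time interval is stable under small changes of data and parameters, and the solution depends continuously on them. Thus *on every closed coordinate rectangle where the dust solution is regular, the solution with the same data exists for small $c$ and converges to it with all derivatives*.

In fact it suffices for continuation that $r_\pm$ and $\beta$ stay bounded. In that case $\ln A$, $\ln B$ and, by the constraint, $D\beta$ are bounded. Since $[L_\pm,D]=-aD$, differentiating (3.6) gives a linear system for $Dr_\pm$ with bounded coefficients, so $Dr_\pm$ are bounded. Finally, $\partial_t\partial_x\ln A=A\,Da$ bounds $\partial_xA$.

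### 3.2 Runaway

From now on $c\le\eta\equiv10^{-2}$. We work on an interval $\mathcal I=[x_-,x_+]$. We assume that, at all times considered, the solution is smooth near the two boundary world lines. Let $N>0$ be a constant with

$$|\Lambda|\le N^2,\qquad |r_\pm|\le N\ \text{ on the boundary}.\tag{3.9}$$

Define

$$X(t)=\max_{\mathcal I}\{-r_+,-r_-\},\qquad Y(t)=\max_{\mathcal I}\left\{2N,\ r_+,\ r_-,\ |\beta|,\ |\kappa|^{1/2}\right\}.$$

These functions are locally Lipschitz. For almost every $t$ their derivatives equal the time derivatives at points where the maxima are attained.

Suppose that $Y\le2\eta X$. Then $|s|\le X$ and $|w|\le cX$. By (3.9), an extremum of $r_\pm$ which realises $X$ or $Y$ is interior, so $L_\pm r_\pm=\dot r_\pm$ there.

At a point realising $X$ we have $s\le(Y-X)/2$, and therefore $0.47X\le\beta-s\le1.02X$. The terms of (3.6) other than the square add up to less than $0.021X^2$ in absolute value. Hence

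$$\tfrac16X^2\le\dot X\le2X^2.\tag{3.10}$$

If $Y$ is realised by $r_\pm$, we drop the square in (3.6). If it is realised by $|\beta|$ or $|\kappa|^{1/2}$, we use (3.3) or $\dot\kappa=-2b\kappa$. In each case

$$\dot Y\le3Y^2+2c^2X^2\le14\eta^2X^2<\eta\dot X.$$

Consequently the inequality $Y\le\eta X$, once satisfied, persists. If it holds at a time $t$, then by (3.10) the solution ends at some $T\le t+6/X(t)$. By the continuation property $X\to\infty$ as $t\to T$. Integrating (3.10) gives $\frac12\le(T-t)X\le6$, and (3.2) yields

$$\frac1{5(T-t)}\le-\min_{\mathcal I}\theta\le\frac7{T-t}.\tag{3.11}$$

Moreover $a\le2Y\le0.12/(T-t)$, so the proper length of $\mathcal I$ is $O((T-t)^{-0.12})$. The expansion stays bounded at the boundary. The mean value theorem therefore gives

$$\max_{\mathcal I}q=\gamma\max_{\mathcal I}|D\theta|\ge\mathrm{const}\cdot(T-t)^{-0.88}.$$

Thus, by (2.3), *if $Y\le\eta X$ at some moment, a scalar curvature singularity forms within the time $6/X$*.

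### 3.3 Thin slabs

For cosmological data $X$ and $Y$ are comparable, both being of order $|w|/c$. We now show that a contracting slab drives the system into the runaway regime.

For a subinterval $\mathcal J\subset\mathcal I$ define

$$\Delta=\int_{\mathcal J}A\,dx,\qquad\Pi=\int_{\mathcal J}As\,dx .$$

Here $\Delta$ is the proper thickness of the slab, and $\Pi$ is approximately the relative velocity of its faces. Suppose that $\Pi(t_1)=-v<0$ at some time $t_1$, and put $\tau=4\Delta(t_1)/v$. Assume (3.9) until $t_1+\tau+1/N$. Assume also that for some constant $M$ we have, on $\mathcal I$ at $t_1$,

$$|r_\pm|\le N,\qquad|\beta|,\ |\kappa|^{1/2},\ |\Lambda|^{1/2}\le M,\qquad M\le N\le M/c,\tag{3.12}$$

and that

$$M\tau\le\eta_0,\qquad cN\tau\le\eta_0v.\tag{3.13}$$

Here $\eta_0$ is a sufficiently small numerical constant. Below, $C$ denotes numerical constants independent of $\eta_0$.

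Consider times $t\le t_1+\tau$ up to which $X\le200N$. As long as

$$r_\pm\le2N,\qquad|\beta|,\ |\kappa|^{1/2}\le2M,\tag{3.14}$$

we have $|w|,\,c|s|\le200cN\le200M$. Then (3.2), (3.3) and (3.6) give

$$|b|\le CM,\qquad|\dot\beta|\le CM^2,\qquad L_\pm r_\pm\le CMN .$$

Every sound ray can be traced back to $t_1$ or to the boundary, where $r_\pm\le N$. For small $\eta_0$, integration of these bounds returns (3.14) with strict inequalities. Hence (3.14) holds, and the solution continues, throughout this period.

Suppose that $X$ stays below $200N$ until $t_1+\tau$. Equations (3.7) and (3.2) imply

$$\dot\Pi\le400cN+CM^2\Delta,\qquad\dot\Delta\le(1+c^2)\Pi+2M\Delta .$$

While $\Pi\le-v/2$ and $\Delta\le\Delta(t_1)=v\tau/4$, conditions (3.13) give

$$\Pi\le-v\left(1-400\eta_0-C\eta_0^2\right)<-v/2,\qquad\dot\Delta\le-v/4 .$$

So these inequalities persist, and $\Delta(t_1+\tau)\le0$. This contradicts $A>0$.

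Therefore $X$ reaches $200N$ by the time $t_1+\tau$. At that moment $Y=2N=\eta X$. Thus *under the conditions (3.9), (3.12) and (3.13), a scalar curvature singularity forms before $t_1+\tau+1/N$*.

Physically, a moderate gravitational field $w$ cannot stop the slab. A field strong enough to stop it makes the sound waves blow up.

### 3.4 Shell crossing

Take a smooth dust solution (3.1) of positive density, with data given at $t_i$ on a neighbourhood of $\mathcal I$. We say that it has a *shell crossing* at $t_0$ if:

- $t_0$ is the first time at which $A$ vanishes somewhere in $\mathcal I$;
- $A(t_0,x_\pm)>0$;
- $B$ is bounded away from zero on $[t_i,t_0]\times\mathcal I$.

For dust $w=W/B$, and (3.3) integrates to $\dot B^2=W^2-k+2\mathcal M(x)/B+\Lambda B^2/3$. Equation (3.7), with $As=\dot A+bA$, is then a linear ordinary differential equation for $A$. Hence the functions $A$ and $B$ extend smoothly through $t_0$.

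Let $A(t_0,x_0)=0$. We claim that $\dot A(t_0,x_0)<0$. Otherwise $\dot A=0$ there, and (3.7) together with (2.4) would give $\ddot A=\partial_xw=-\frac12\lim\varepsilon A$. This is negative, because $\varepsilon AB^2$ is conserved and positive. Then $A$ would be negative just before $t_0$, which is impossible.

Choose $\delta>0$ so that $B>0$ on $\mathcal I$, and $A>0$ near $x_\pm$, until $t_0+\delta$. Choose $M$ strictly larger than the dust values of $|w|$, $|\beta|$, $|\kappa|^{1/2}$ and $|\Lambda|^{1/2}$ on $[t_i,t_0+\delta]\times\mathcal I$. Set $N=M/c$.

Let $\mathcal J$ have length $j$ and centre $x_0$, and let $t_1=t_0-j^2$. The function $A(t_0,x)$ has an interior minimum at $x_0$, so for dust

$$\Delta(t_1)=O(j^3),\qquad v=|\dot A(t_0,x_0)|\,j+O(j^2),\qquad\tau=O(j^2).\tag{3.15}$$

It follows that $M\tau=O(j^2)$ and $cN\tau/v=M\tau/v=O(j)$. Fix $j$ so small that (3.13) holds strictly and $\tau<\delta/2$.

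Now let $c\to0$. By section 3.1 the solution converges to dust on $[t_i,t_1]\times\mathcal I$, and near the boundary until $t_0+\delta$. In these regions $c|r_\pm|\le|w|+c|s|<M$ for small $c$. So (3.9), (3.12) and (3.13) hold, and the solution becomes singular at a time $T_\gamma$ with

$$t_0-j^2<T_\gamma<t_0+O(j^2)+c/M .$$

Since $j$ can be arbitrarily small, we have proved our main result.

*If dust has a shell crossing at $t_0$, then for every sufficiently small $\gamma>0$ imperfect DM with the same data develops a scalar curvature singularity in $\mathcal I$. The expansion diverges at the rate (3.11), and $T_\gamma\to t_0$ as $\gamma\to0$.*

Note that these data satisfy the dominant energy condition on $\mathcal I$ for small $\gamma$. Indeed, at $t_i$ the density $\varepsilon$ tends to that of dust, while $p$ and $q$ tend to zero.

### 3.5 Cosmological perturbations

So far the allowed size of $\gamma$ depends on the data in an unspecified way. For primordial perturbations we can find how it scales with the amplitude.

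Set $k=\Lambda=0$, $\zeta=\zeta_0\cos x$ and $\ell=\sqrt{\zeta_0}$. Let $S(t,E)$ be the expanding solution of $\dot S^2=4/(9S)+E$ with $S(0,E)=0$, so that

$$S=t^{2/3}+\tfrac9{20}E\,t^{4/3}+O(E^2).$$

An exact dust solution is

$$W=-\ell\sin x,\qquad B=e^\zeta S\!\left(t,e^{-2\zeta}W^2\right),$$

$$A=\frac{\partial_xB}{W}=\ell e^\zeta\left[S-2e^{-2\zeta}\left(\cos x+\zeta_0\sin^2x\right)\partial_ES\right].\tag{3.16}$$

As $t\to0$ its spatial metric approaches $t^{4/3}e^{2\zeta}(\ell^2dx^2+d\Sigma_0^2)$. So it is the growing mode with primordial curvature perturbation $\zeta$. The equations are scale invariant, and taking the comoving wavelength to be $2\pi\ell$ only fixes the units.

Write $A=\ell\hat A$, $W=\ell\hat W$ and $c=\ell\hat c$. Then $cD=\hat c\hat A^{-1}\partial_x$ and $DW=\hat A^{-1}\partial_x\hat W$. Hence the system of section 3.1 and the data (3.16) are smooth in $(\ell,\hat c)$ at $(0,0)$. There the solution is the Zel'dovich pancake [1],

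$$B=t^{2/3},\qquad\hat A=t^{2/3}\left(1-\tfrac9{10}t^{2/3}\cos x\right),\qquad t_0=(10/9)^{3/2}.$$

Fix any initial time $t_i\in(0,t_0)$ and take $\mathcal I=[-\pi,\pi]$. We repeat section 3.4 with the limit $(\ell,\hat c)\to0$ in place of $c\to0$. Choose $M$ larger than $|\hat W/B|$ and $|\beta|$ for the pancake, and set $N=M/\hat c$. Since

$$\hat c\,r_\pm=\hat cs\mp\left(\hat W/B+\hat c\,\omega\right),$$

conditions (3.9) and (3.12) hold for small $\ell$ and $\hat c$. The quantities $\Delta$, $v$ and $cN=\ell M$ each carry one factor of $\ell$, which cancels in (3.13). The estimates (3.15) hold for $\hat A$, so the argument goes through unchanged.

Thus *there is a constant $\delta_*>0$, depending only on $t_i$, such that the data (3.16) lead to a scalar curvature singularity whenever*

$$0<\zeta_0<\delta_*,\qquad0<\gamma<\delta_*\,\zeta_0 .\tag{3.17}$$

*The singular time tends to $t_0$ as $\zeta_0$ and $\gamma/\zeta_0$ tend to zero.*

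Up to a numerical factor, $\hat c$ is the ratio of the sound horizon to the wavelength at collapse. So (3.17) has the same scaling as the condition $c^2\lesssim\Phi$, with $\Phi$ the primordial potential, for the collapse of *perfect* irrotational DM [23].

## 4 General configurations

The solutions above have no vorticity, so they do not show whether vorticity can protect the fluid. We now assume no symmetry. We allow any analytic $\gamma(\varphi)$ with $0<\gamma<2/3$ and $\gamma\ne1/2$ in the region considered. The last condition says that $c\neq1$.

### 4.1 Sound cone

After an integration by parts, (2.5) becomes

$$\mathcal L=\tfrac12G^{\mu\nu}(\partial_\mu h,\partial_\nu h)-\Lambda\sqrt h .$$

The $G^{\mu\nu}$ are bilinear forms on symmetric $3\times3$ matrices. They are analytic in $(t,h_{ij})$ and satisfy $G^{\mu\nu}(m,n)=G^{\nu\mu}(n,m)$. Let $\delta_n$ denote the derivative with respect to $h_{ij}$ in the direction $n$. The field equations state that, for every $n$,

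$$G^{\mu\nu}(n,\partial_\mu\partial_\nu h)+(\delta_{\partial_\mu h}G^{\mu\nu})(n,\partial_\nu h)-\tfrac12(\delta_nG^{\mu\nu})(\partial_\mu h,\partial_\nu h)+\dots=0,\tag{4.1}$$

where the omitted terms are at most linear in $\partial h$.

For a covector $\xi_\mu=(-\Omega,\xi_i)$ put $\mathcal G=G^{\mu\nu}\xi_\mu\xi_\nu$ and $|\xi|^2=h^{ij}\xi_i\xi_j$. In an orthonormal frame with the first axis along $\xi_i$, and with $I,J=2,3$, we read off from (2.5)

$$\frac4{\sqrt h}\,\mathcal G(n,n)=\Omega^2\left[n_{ij}n_{ij}-(1-\gamma)(n_{ii})^2\right]-|\xi|^2\left[n_{IJ}n_{IJ}-(n_{II})^2\right].\tag{4.2}$$

This form splits into three blocks: $n_{1I}$, the traceless part of $n_{IJ}$, and $(n_{11},n_{II})$. Their determinants give

$$\det\mathcal G\propto\Omega^4\cdot\left(\Omega^2-|\xi|^2\right)^2\cdot\Omega^2\left[(2-3\gamma)\Omega^2-\gamma|\xi|^2\right].$$

Thus on every background gravitons move at the speed of light, and sound moves isotropically with speed $c$ in the frame $u^\mu$. The dependence on the shear and the Weyl tensor contemplated in [5] does not occur.

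For $\Omega=c|\xi|$ the kernel of $\mathcal G$ is one-dimensional. It is spanned by

$$m_{ij}=\frac{\xi_i\xi_j}{|\xi|^2}+c^2h_{ij}.\tag{4.3}$$

From (4.2) and (4.3) we find

$$\Gamma\equiv\frac{\partial\mathcal G}{\partial\xi_0}(m,m)=c^2\sqrt h\,\Omega\neq0,\qquad\nu\equiv-\tfrac12\delta_m\Omega=\tfrac14(1+c^2)\,\Omega>0.\tag{4.4}$$

### 4.2 Equations along the rays

Let us label a family of sound fronts by $\psi$ and write them as graphs $x^1=Z(t,\psi,y)$, where $y^I=x^I$. Let $\bar\partial_t$ and $\bar\partial_I$ be derivatives at fixed $\psi$, and set $\bar\partial_1=0$. With $\chi_I=\bar\partial_IZ$ and $\xi_i=(1,-\chi_I)$, the fronts obey

$$\bar\partial_tZ=\Omega(t,h,\chi)\equiv c|\xi|,\qquad\bar\partial_t\chi_I=\bar\partial_I\Omega.\tag{4.5}$$

We write the Jacobian as $\partial_\psi Z=f^2$, so that $\partial_\mu=\bar\partial_\mu+\xi_\mu f^{-2}\partial_\psi$. Put $h'=\partial h/\partial x^1$. Using $\partial_\psi\xi_\mu=-\bar\partial_\mu f^2$, we obtain

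$$\begin{aligned}\partial_\mu h&=\bar\partial_\mu h+\xi_\mu h',\\ \partial_\mu\partial_\nu h&=\bar\partial_\mu\bar\partial_\nu h+h'\,\bar\partial_\mu\xi_\nu+\xi_\mu\bar\partial_\nu h'+\xi_\nu\bar\partial_\mu h'+\xi_\mu\xi_\nu f^{-2}\partial_\psi h' .\end{aligned}\tag{4.6}$$

Since $m_{11}>0$, there is a unique decomposition $h'=Pm+V$ with $V_{11}=0$. The function $P$ is the amplitude of the sound wave.

Take $n=m$ in (4.1). The last term of (4.6) drops out, because $m$ lies in the kernel of $\mathcal G$. The terms containing derivatives of $P$ or its square are

$$\frac{\partial\mathcal G}{\partial\xi_\mu}(m,m)\,\bar\partial_\mu P+\tfrac12(\delta_m\mathcal G)(m,m)\,P^2 .$$

To evaluate them, differentiate the identity $\mathcal G(m,m)=0$, which holds for $\xi_0=-\Omega(t,h,\chi)$, with respect to $h$ and $\chi$. The variation of $m$ does not contribute, so

$$(\delta_m\mathcal G)(m,m)=\Gamma\,\delta_m\Omega,\qquad\frac{\partial\mathcal G}{\partial\xi_I}(m,m)=-\Gamma\frac{\partial\Omega}{\partial\chi_I}.$$

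Dividing by $\Gamma$ gives a Riccati equation along the rays,

$$LP=\nu P^2+\nu_1P+\nu_0,\qquad L=\bar\partial_t-\frac{\partial\Omega}{\partial\chi_I}\bar\partial_I .$$

The coefficients $\nu_0,\nu_1$ are analytic functions of $t,h,\chi,V$ and $\bar\partial h,\bar\partial^2h,\bar\partial\chi,\bar\partial V$.

The $\psi$ derivative of (4.5) is $Lf^2=f^2\delta_{h'}\Omega$. In terms of $F=fP$ the quadratic term then cancels, and we obtain the *linear* system

$$Lf=-\nu F+\tfrac12(\delta_V\Omega)f,\qquad LF=\left(\nu_1+\tfrac12\delta_V\Omega\right)F+\nu_0f.\tag{4.7}$$

This cancellation is known for the Hunter–Saxton equation. Here it holds exactly, and it makes (4.7) regular at $f=0$.

The remaining equations are regular too. By definition,

$$\partial_\psi h=fFm+f^2V,\qquad\partial_\psi(\bar\partial_\mu h)=\bar\partial_\mu\left(fFm+f^2V\right).\tag{4.8}$$

Now take the five matrices $n$ with $n_{11}=0$ in (4.1), and multiply by $f^2$. The last term of (4.6) gives $\mathcal G(n,\partial_\psi V+P\,\partial_\psi m)$. Both $\partial_\psi h$ and $\partial_\psi\chi_I=2f\bar\partial_If$ contain a factor $f$, so $P\,\partial_\psi m$ has no pole at $f=0$. The other terms contain $P$ only through $f^2P$, $f^2P^2$ and $f^2\bar\partial P$, which have no poles either. The form $\mathcal G$ is nondegenerate on the matrices with $n_{11}=0$, since they are complementary to its kernel. We can therefore solve for $\partial_\psi V$.

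Collect the unknowns into $\mathbf W=(Z,\chi_I,f,F)$ and $\mathbf U=(h,\bar\partial_\mu h,V)$. After eliminating $\bar\partial_t\mathbf W$ from the right-hand sides by (4.5) and (4.7), we have

$$\bar\partial_t\mathbf W=\Phi_1,\qquad\partial_\psi\mathbf U=\Phi_2.\tag{4.9}$$

Here $\Phi_{1,2}$ are analytic functions of $(t,\mathbf W,\mathbf U,\bar\partial_I\mathbf W,\bar\partial_I\mathbf U,\bar\partial_t\mathbf U)$, including at $f=0$.

Conversely, (4.9) preserves the relations which define these variables. The difference $\chi_I-\bar\partial_IZ$ is independent of $t$. The differences between the unknowns $\bar\partial_\mu h$ and the actual derivatives of $h$ are independent of $\psi$. Finally, $L(\partial_\psi Z-f^2)=0$. Hence a solution of (4.9) with consistent data solves (4.1) wherever $f\ne0$.

### 4.3 Cusps

We use the following case of Riquier's theorem [24]: a system of the form (4.9), with analytic data for $\mathbf W$ at $t=0$ and for $\mathbf U$ at $\psi=0$, has a unique analytic solution near the origin.

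To check the hypotheses of that theorem, rank derivatives by their total order, then lexicographically with $\partial_\psi>\bar\partial_t>\bar\partial_I$, and break ties by $\mathbf W>\mathbf U$. Each right-hand side then contains only derivatives of lower rank than the left-hand side. There is one equation for each unknown, so there are no integrability conditions. Parameters can be included as additional independent variables.

Let $h^{(0)}$ be any analytic solution of all the field equations near an event, which we take as the origin. Let $\Sigma$ be its sound front starting from the plane $x^1=0$ at $t=0$. On $\psi=0$ we give $\mathbf U$ the values which $h^{(0)}$ has on $\Sigma$. At $t=0$ we prescribe

$$f=f_0\equiv(\psi-\psi_0)^2+y^Iy^I,\qquad Z=\int_0^\psi f_0^2\,d\psi,\qquad\chi_I=\bar\partial_IZ,\qquad F=f_0P^{(0)}+\alpha\psi^4 .\tag{4.10}$$

Here $P^{(0)}=\partial_1h^{(0)}_{11}/m_{11}$ is evaluated on the background at $(0,Z,y)$. These data are analytic in the two parameters $\psi_0$ and $\alpha$. The solution therefore exists in a box in $(t,\psi,y)$ whose size is independent of small $\psi_0,\alpha$. We take both parameters positive.

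Let us verify the constraints. For $\alpha=0$ uniqueness shows that the solution is the background, $h=h^{(0)}(t,Z,y)$. The right-hand sides of (4.9) contain no $\psi$ derivatives, so $\alpha$ does not affect the Taylor coefficients up to order $\psi^3$. Thus $h$ and $h^{(0)}$ agree on $\Sigma$ together with three derivatives, and in particular $\mathcal C_i=0$ on $\Sigma$. The world lines $x^i=\mathrm{const}$ cross $\Sigma$, and $\sqrt h\,\mathcal C_i$ is constant along them. So $\mathcal C_i$ vanishes on an open set. A power of $f$ times $\mathcal C_i$ is analytic in the box, hence $\mathcal C_i=0$ wherever $f\neq0$.

Next we locate the zeros of $f$. In a smaller fixed box, integrating (4.7) along a ray gives

$$f=\big(1+O(t)\big)f_0-\big(1+O(t)\big)\,\nu\,t\,\alpha\psi^4,$$

where $f_0$ is taken at the starting point of the ray. The error terms are uniform in the parameters. Therefore $f>0$ for $t<0$, and the first zero is the single point $t=0$, $\psi=\psi_0$, $y=0$.

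Along the line $t=0$, $y=0$, the coordinate displacement from this point is $d=(\psi-\psi_0)^5/5$. From (2.4), (4.3) and (4.6) we obtain

$$\begin{aligned}\theta&=-\tfrac12(1+3c^2)\,\Omega\,\frac Ff+O(1)\ \propto\ -|d|^{-2/5},\\ \varepsilon&=\Omega^2\,\frac{F\,\partial_\psi f}{f^4}+O(f^{-3})\ \propto\ \operatorname{sgn}(d)\,|d|^{-7/5}.\end{aligned}\tag{4.11}$$

The gradient of $\theta$ is unbounded, so by (2.3) this point is a scalar curvature singularity. The energy density diverges to $+\infty$ ahead of it and to $-\infty$ behind it.

### 4.4 Continuation

In a small box $\partial_\psi^2f>0$, so $f$ has at most two zeros on each line of constant $(t,y)$. Since $\partial_\psi Z=f^2$, the function $Z$ is strictly increasing in $\psi$, also for $t>0$. The map to the synchronous coordinates is therefore a homeomorphism. By continuity its image contains a neighbourhood of the origin independent of small $\psi_0,\alpha$.

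In this neighbourhood $h_{ij}$ is single-valued, continuous and positive definite. It tends uniformly to $h^{(0)}_{ij}$ as $\alpha\to0$. In particular, the geodesics $x^i=\mathrm{const}$ do not cross.

It remains to show that no sources are concentrated on $f=0$. The functions $f$ and $F$ have no common zero at $t=0$, and by the linearity of (4.7) they never have one. Hence $Lf\neq0$ where $f=0$, and the levels $f=z$ are smooth hypersurfaces in $(t,\psi,y)$ for small $z$.

After multiplication by $\sqrt h$, each of the equations (4.1), (2.6) and (2.2), with $\varepsilon$ given by (2.4), can be written as

$$E+\partial_\mu E^\mu+\partial_\mu\partial_\nu E^{\mu\nu}=0 .\tag{4.12}$$

The coefficients $E$, $E^\mu$, $E^{\mu\nu}$ are analytic in $(t,h)$ and at most quadratic in $\partial h$. For a test function $\phi$ consider the form

$$\Xi=\left(E\phi-E^\mu\partial_\mu\phi+E^{\mu\nu}\partial_\mu\partial_\nu\phi\right)d^4x .$$

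It is smooth in $(t,\psi,y)$, because $f\,\partial h$ is analytic and $d^4x=f^2\,dt\,d\psi\,d^2y$. Away from $f=0$, equation (4.12) gives $\Xi=d\Theta$. Here $\Theta$ has compact support and $f^l\Theta$ is smooth for some integer $l$.

Let $\mathcal F(z)=\int_{f=z}\Theta$. By Stokes' theorem, $\mathcal F'(z)$ coincides for $z\ne0$ with a smooth function. So $\mathcal F$ is a smooth function plus a step at $z=0$, and the height of this step is $\pm\int\Xi$. But $z^l\mathcal F(z)$ is smooth, which forces the step to vanish. Thus $\int\Xi=0$, and (4.12) holds in the sense of distributions.

The same argument shows that the pointwise first derivatives of $h$ are its distributional derivatives. They are $O(1/f)$, and hence locally square integrable. Equation (2.4) then defines $\lambda$ as a distribution. We arrive at our second result.

*Every event of every analytic solution has a neighbourhood carrying other solutions with the following properties. Their metrics are arbitrarily close to the given one in the uniform norm. They are analytic for $t<0$ and develop the curvature singularity (4.11) at one point at $t=0$. For $t>0$ they continue with a continuous metric and a single-valued $\varphi$, and they satisfy the Einstein equations and the charge balance as distributions.*

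### 4.5 Vorticity

As a one-form the current is $J=2\lambda\,d\varphi-d(\gamma\theta)$. Its twist is

$$J\wedge dJ=2\gamma\,d\lambda\wedge d\theta\wedge d\varphi .$$

Where $J$ is timelike, this is proportional to the vorticity in the Eckart frame found in [5]. It involves at most three derivatives of $h$. So at the origin it has the same value for the singular solution as for the background.

Suppose that this value is not zero. A power of $f$ times $J\wedge dJ$ is analytic in the box, so the twist is nonzero on a dense open set. This set includes points with $t<0$ arbitrarily close to the cusp. Thus cusps form however large the vorticity of the background is. The same holds for its shear and Weyl curvature.

## 5 Conclusions and Open Questions

The operator $\frac12\gamma(\Box\varphi)^2$ does not remove the singularities of mimetic dust. For small $\gamma$, every symmetric shell crossing in the sense of section 3.4 turns into a curvature singularity at almost the same time. For a plane primordial perturbation it is enough that $\gamma$ is a sufficiently small fraction of the amplitude. The mechanism of [13] therefore cannot prevent singularities in general, and in the infrared theory the conclusion of [12] does not extend beyond its ansatz.

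The HD term also brings a singularity of its own, the cusp of a sound wave, which needs neither symmetry nor small $\gamma$. Here the classical equations provide a continuation, and no multivalued region appears.

Several questions remain open. We have not computed the constant $\delta_*$ in (3.17), so we have not proved blow-up for particular values such as $\gamma\sim10^{-10}$ and $\zeta_0\sim10^{-5}$. The construction of section 4 is local and analytic. It does not establish stability under smooth perturbations or uniqueness of the continuation. We also do not know whether the singularities of section 3 are always cusps, or whether stronger ones occur which cannot be crossed. This will decide whether the fluid can describe virialised halos.

Finally, our results concern the classical theory (2.1) without external matter. They say nothing about the higher spatial curvature terms of Hořava gravity, on which the general conjecture of [12] relies. If (2.1) is an effective theory, they show that ordinary gravitational collapse drives it beyond any finite curvature cutoff.
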